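\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\OO}{{\cal O}}
\newcommand{\eps}{\epsilon}
\newcommand{\ff}{{\bf f}}
\newcommand{\bg}{{\bf g}}
\newcommand{\pp}{{\bf p}}
\newcommand{\be}{{\bf e}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Painlev\'e II Limit\\ at a Merging Singularity of the Normal Matrix Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
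We consider the Gaussian normal matrix model with an inserted point charge, in the regime where two boundary circles of the droplet touch. Kr\"uger, Lee and Yang proved that the correlation kernel at the touching point converges, under an anisotropic scaling, to a Gaussian times the Painlev\'e~II kernel. We give a short proof of their theorem, with a slightly better error bound. It rests on an exact formula for the kernel as a single contour integral. The integrand is determined by two nonsingular integral equations and is needed only to leading order. The contour integral then reduces to a Gaussian one.
\end{abstract}

\section{Introduction and Main Results}

Given a potential $Q$ and a real number $N>0$, the eigenvalues of the $n\times n$ normal matrix model form a planar Coulomb gas with joint density proportional to
$$\prod_{i<j}|z_i-z_j|^2\prod_{j=1}^n\ee^{-NQ(z_j)}.$$
This point process is determinantal. If $p_k$ is the monic orthogonal polynomial of degree $k$ in $L^2(\ee^{-NQ}\dd A)$, where $\dd A$ is area measure, and $h_k$ is its squared norm, then the correlation kernel is
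\begin{equation}\label{kernel}
{\bf K}_{n,N}(z,\zeta):=\ee^{-\frac N2Q(z)-\frac N2Q(\zeta)}\sum_{k=0}^{n-1}\frac{p_k(z)\overline{p_k(\zeta)}}{h_k}.
\end{equation}
When $n$ and $N$ grow proportionally, the particles fill a compact set called the droplet. The local limits of \eqref{kernel} depend on the shape of the droplet near the point of observation.

In the bulk the limit is the Ginibre kernel \cite{AHM}, and at a regular boundary point it is the error function kernel \cite{HW,CW}. Limits on the scale $n^{-1/2}$ near cusps and double points were studied in \cite{AKMW}. For Hermitian matrices, the merging of two intervals of the spectrum is described by a kernel associated with the Painlev\'e~II equation \cite{BI,CK}. The same equation was predicted for merging boundaries in the plane \cite{LBW}.

The model in which this prediction has been confirmed is
\begin{equation}\label{Q}
Q(z)=|z|^2-2c\log|z-a|,\qquad a>0,\quad c>0 .
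\end{equation}
Put
$$t:=\frac nN,\qquad t_c:=a(a+2\sqrt c),\qquad b_c:=a+\sqrt c .$$
For $t\ge t_c$ the droplet is the region between the circles $|z-a|=\sqrt c$ and $|z|=\sqrt{t+c}$, which touch at $b_c$ when $t=t_c$. Balogh, Bertola, Lee and McLaughlin \cite{BBLM} found the Painlev\'e~II transcendent in the asymptotics of $p_n$ for $t-t_c=\OO(N^{-2/3})$. Kr\"uger, Lee and Yang \cite[Theorem~1.1]{KLY} then obtained the limit of the kernel at $b_c$. The purpose of this paper is to give a simpler proof of their theorem.

We first describe the limit. For $s\in\RR$ let $\theta(\xi):=\frac43\xi^3+s\xi$. Let $\gamma_+$ be the union of the rays $\arg\xi=\pi/6$ and $\arg\xi=5\pi/6$, and let $\gamma_-$ be its mirror image in $\RR$. Both are oriented from left to right. Consider a $2\times2$ matrix function $\widetilde\Psi$, analytic off $\gamma_+\cup\gamma_-$ and bounded near $0$, such that
\begin{equation}\label{rhp}
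\begin{cases}
\widetilde\Psi_+=\widetilde\Psi_-\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)&\text{on }\gamma_+,\\[2pt]
\widetilde\Psi_+=\widetilde\Psi_-\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)&\text{on }\gamma_-,\\[2pt]
\widetilde\Psi(\xi)\,\ee^{\ii\theta(\xi)\sigma_3}=I+\OO(1/\xi)&\text{as }\xi\to\infty,
\end{cases}
\end{equation}
where $\sigma_3={\rm diag}(1,-1)$. This is the Riemann--Hilbert problem of the Hastings--McLeod solution \cite{HM}, and it has a unique solution for every real $s$; see \cite[Section~4]{CK}. This fact is needed to state the theorem. Apart from textbook analysis, it is the only result that we use without proof.

The restriction of $\widetilde\Psi$ to the sector $\pi/6<\arg\xi<5\pi/6$ continues to an entire function $\Psi$. The Painlev\'e~II kernel is the entire function
\begin{equation}\label{PII}
{\cal K}_s(\xi,\eta):=\frac{\Psi_{21}(\xi)\Psi_{11}(\eta)-\Psi_{11}(\xi)\Psi_{21}(\eta)}{2\pi\ii(\xi-\eta)} .
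\end{equation}
Its value on the diagonal is $(\Psi_{21}'\Psi_{11}-\Psi_{11}'\Psi_{21})/(2\pi\ii)$.

\begin{thm}\label{main}
Fix $a,c,M>0$, and set
$$\gamma_c:=\frac{2b_c^{1/3}c^{1/6}}{a^{1/3}},\qquad s:=\frac{\gamma_cN^{2/3}}{2b_c}(t-t_c),\qquad \varphi_N(y):=a\gamma_cN^{2/3}y+sy+\frac43y^3 .$$
As $N\to\infty$,
\begin{multline}\label{limit}
\frac{\gamma_c\,\ee^{-\ii(\varphi_N(y)-\varphi_N(y'))}}{N^{5/6}}\,
{\bf K}_{n,N}\Big(b_c+\frac{x}{\sqrt N}+\frac{\ii\gamma_cy}{N^{1/3}},\ b_c+\frac{x'}{\sqrt N}+\frac{\ii\gamma_cy'}{N^{1/3}}\Big)\\
=\frac{\ee^{-x^2-x'^2}}{\sqrt{\pi/2}}\,{\cal K}_s(y,y')+\OO\big(N^{-1/6}\big),
\end{multline}
uniformly for $|s|\le M$ and for real $x,y,x',y'$ with $|y|,|y'|\le M$ and $|x|,|x'|\le\frac14\gamma_cN^{1/6}$.
\end{thm}

This contains \cite[Theorem~1.1]{KLY}, where $x,x'=\OO(N^\delta)$ with $0<\delta<1/6$ and the error is $\OO(N^{-1/6+\delta})$. As in that paper, $Nc$ need not be an integer. The mesoscopic limits in \cite[Theorem~1.2]{KLY} are a separate result and are not considered here.

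\begin{remark}{\bf Comparison with the original proof:}
The proof in \cite{KLY} starts from a generalized Christoffel--Darboux identity, which writes a derivative of the kernel as a difference of two terms. Their leading orders cancel. The Riemann--Hilbert analysis of \cite{BBLM} is therefore refined by Schlesinger transforms and combined with recurrence relations and expansions of the norming constants. The identity is then integrated, and an estimate outside the droplet fixes the constant of integration.

Our Theorem~\ref{exact} represents the kernel itself, as an average of a one-dimensional kernel of Christoffel--Darboux type. Near $b_c$ the average is Gaussian, of width $N^{-1/2}$, whereas the one-dimensional kernel varies on the longer scale $N^{-1/3}$. This explains the product form of \eqref{limit}, and leading order asymptotics suffice. We obtain them by perturbing one compact operator, with no conformal map or local parametrix.
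\end{remark}

\begin{remark}{\bf Origin of the ingredients:}
The reduction of planar moments to contour integrals (Lemma~\ref{moments}) is due to \cite[Section~3]{BBLM}; we include a proof by power series. The equations \eqref{split} are a form of the Riemann--Hilbert problem of \cite{BBLM} after the lenses are opened. Equations of this kind are classical for Toeplitz matrices and polynomials on the circle \cite{Baxter,GC,DO}. Matching the Painlev\'e~II jumps only approximately goes back to \cite{BDJ}. The reproducing property of Christoffel--Darboux kernels for contour weights is well known; see for example \cite{DK}. To our knowledge, formula \eqref{formula} and its use for the planar kernel are new.
\end{remark}

{\bf Plan of the paper:} Section~\ref{sec2} derives the contour integral from a solution of two linear equations. Section~\ref{sec3} solves these equations for large $N$. Section~\ref{sec4} evaluates the integral and proves Theorem~\ref{main}.

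\section{A Contour Integral for the Correlation Kernel}\label{sec2}

This section contains only exact identities, valid for all $n\ge1$ and $N>0$. From now on we write $b:=b_c$ and $m:=Nc$. Powers and logarithms are principal branches.

\subsection{The planar moments}

\begin{lemma}\label{moments}
For every polynomial $F$ and every integer $j\ge0$,
$$\frac{N^{j+m+1}}{\pi\Gamma(j+m+1)}\int_\CC F(\zeta)(\bar\zeta-a)^j\ee^{-NQ(\zeta)}\dd A(\zeta)
=\frac1{2\pi\ii}\oint_{|u|=b}F(u)\Big(1-\frac au\Big)^m\ee^{-Nau}\frac{\dd u}{u^{j+1}} .$$
\end{lemma}

\begin{proof}
Write $F(\zeta)\ee^{-Na\zeta}=\sum_kF_kw^k$ with $w=\zeta-a$. Since
$$\ee^{-NQ(\zeta)}=\ee^{-Na\zeta}\ee^{-Na\bar w}|w|^{2m}\ee^{-N|w|^2},$$
termwise integration in polar coordinates shows that the left side is
$$\sum_{l\ge0}F_{j+l}\frac{(-a)^l}{l!}\frac{\Gamma(j+l+m+1)}{\Gamma(j+m+1)}=\sum_{l\ge0}F_{j+l}\binom{-j-m-1}{l}a^l .$$
On the right side put $w=u-a$, so that $(1-a/u)^mu^{-j-1}=w^{-j-1}(1+a/w)^{-j-m-1}$. The binomial series on a large circle gives the same sum.
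\end{proof}

\subsection{The splitting equations and the kernel}

Define
\begin{equation}\label{W}
W(z):=\Big(\frac zb\Big)^{n+m}\Big(\frac{z-a}{\sqrt c}\Big)^{-m}\ee^{-Na(z-b)}=\kappa z^n\Big(1-\frac az\Big)^{-m}\ee^{-Naz},
\end{equation}
where $\kappa:=b^{-n-m}c^{m/2}\ee^{Nab}$. By the second expression, $W$ is analytic and has no zeros in $\CC\setminus[0,a]$.

If $h$ is analytic for large $|z|$, let $[h]_+$ be the entire function formed by the nonnegative powers in its Laurent series at infinity, and let $[h]_-:=h-[h]_+$. We look for analytic functions $\ff,\bg:\CC\setminus[0,a]\to\CC^2$ solving the \emph{splitting equations}
\begin{equation}\label{split}
\ff=\be_1-[W\bg]_-,\qquad \bg=\be_2-[W^{-1}\ff]_+ ,
\end{equation}
where $\be_1,\be_2$ are the standard column vectors.

Let ${\cal H}$ be the Hankel contour that runs horizontally from $-\infty-2b\ii$ to $b-2b\ii$, vertically to $b+2b\ii$, and horizontally back to $-\infty+2b\ii$. Finally, let
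$$V(X):=X-c-c\log(X/c).$$
In $V((\bar\zeta-a)(u-a))$, the logarithm of the product means the sum of the logarithms of the two factors.

\begin{thm}\label{exact}
Suppose that $\ff,\bg$ solve \eqref{split}. Then $\bchi:=\ff+W\bg$ is entire, and for $\re z>a$ and $\re\zeta>a$,
\begin{multline}\label{formula}
{\bf K}_{n,N}(z,\zeta)=\frac N\pi\,\ee^{\ii Na\im(z-\zeta)}\,\ee^{-\frac N2V(|z-a|^2)-\frac N2V(|\zeta-a|^2)}\\
\times\frac1{2\pi\ii}\int_{\cal H}\ee^{NV((\bar\zeta-a)(u-a))}\,\frac{\det\big(\bchi(u),\bchi(z)\big)}{W(u)(z-u)}\,\dd u .
\end{multline}
\end{thm}

\begin{proof}
By \eqref{split}, the functions $\bg$ and $\bchi=\be_1+[W\bg]_+$ are entire, while $\ff\to\be_1$ and $W^{-1}\bchi=\be_2+[W^{-1}\ff]_-\to\be_2$ at infinity. We apply Liouville's theorem twice. First,
\begin{equation}\label{det}
\det(\ff,\bg)=\det(\bchi,\bg)=\det(\ff,W^{-1}\bchi)\equiv1 ,
\end{equation}
because the second expression is entire and the third tends to $1$. Second, $\pp(z):=\ee^{Naz}\bchi(z)$ is entire and $\OO(z^n)$ by \eqref{W}, so it is a polynomial of degree at most $n$. We can thus define polynomials $d_j$ and a kernel $k$ by
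\begin{equation}\label{dj}
\frac{\det(\pp(u),\pp(z))}{\kappa u^n(z-u)}=\sum_{j=0}^{n-1}\frac{d_j(z)}{u^{j+1}},\qquad
k(z,\zeta):=\sum_{j=0}^{n-1}d_j(z)\frac{N^{j+m+1}(\bar\zeta-a)^j}{\pi\Gamma(j+m+1)} .
\end{equation}

We claim that $k$ is the sum in \eqref{kernel}. Let $F$ be a polynomial of degree less than $n$, and let $|z|>b$. Lemma~\ref{moments} and \eqref{W} give
$$\int_\CC k(z,\zeta)F(\zeta)\ee^{-NQ(\zeta)}\dd A(\zeta)
=\frac1{2\pi\ii}\oint_{|u|=b}F(u)\ee^{-Nau}\,\frac{\det\big(W(u)^{-1}\ff(u)+\bg(u),\,\pp(z)\big)}{z-u}\,\dd u .$$
The term with $\bg$ is analytic inside the circle and contributes nothing. The function $F(u)\ee^{-Nau}W(u)^{-1}\ff(u)$ is analytic outside the circle and is $\OO(1/u)$. By Cauchy's formula and \eqref{det}, the integral therefore equals
$$F(z)W(z)^{-1}\det(\ff(z),\bchi(z))=F(z).$$
Now $k(z,\zeta)$ is a linear combination of $\overline{p_0(\zeta)},\dots,\overline{p_{n-1}(\zeta)}$, and the choice $F=p_l$ shows that the coefficient of $\overline{p_l(\zeta)}$ is $p_l(z)/h_l$. This proves the claim for $|z|>b$, and hence for all $z$, since both sides are polynomials in $z$.

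Next we insert Hankel's formula
$$\frac{(N(\bar\zeta-a))^{j+m}}{\Gamma(j+m+1)}=\frac1{2\pi\ii}\int_{\cal H}\ee^{N(\bar\zeta-a)u}\frac{\dd u}{u^{j+m+1}},\qquad\re\zeta>a,$$
into the definition of $k$ and sum over $j$. By \eqref{dj} and \eqref{W},
$$k(z,\zeta)=\frac N\pi\,\frac{\ee^{Naz}}{2\pi\ii}\int_{\cal H}\frac{\ee^{N(\bar\zeta-a)u}}{(\bar\zeta-a)^m(u-a)^m}\,\frac{\det(\bchi(u),\bchi(z))}{W(u)(z-u)}\,\dd u .$$
The first fraction in the integrand equals $(\ee/c)^m\ee^{Na(\bar\zeta-a)}\ee^{NV((\bar\zeta-a)(u-a))}$. Multiplying by
$$\ee^{-\frac N2Q(z)}=(c/\ee)^{m/2}\,\ee^{\frac N2a^2-Na\re z}\,\ee^{-\frac N2V(|z-a|^2)}$$
and by the same factor for $\zeta$, we obtain \eqref{formula}.
\end{proof}

\section{Solving the Splitting Equations: Proof of Lemma \ref{solution}}\label{sec3}

Here we write \eqref{split} as a pair of integral equations on two disjoint contours and compare them with their limit. In the rest of the paper $N$ is large and $|s|\le M$. Constants depend only on $a$, $c$, $M$ and any bounded set that is mentioned. We use the local coordinate
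$$z=b+\ii\eps\xi,\qquad \eps:=\gamma_cN^{-1/3}.$$

\begin{lemma}\label{solution}
For large $N$ the equations \eqref{split} have a solution such that $\ff$ and $\bg$ are $\OO(1)$ on ${\cal H}$, and
\begin{equation}\label{chi}
\bchi(b+\ii\eps\xi)=\ee^{\ii\theta(\xi)}\begin{pmatrix}\Psi_{11}(\xi)\\ \Psi_{21}(\xi)\end{pmatrix}+\OO(\eps)
\end{equation}
on bounded subsets of the strip $|\im\xi|\le\frac12$. The main term is $\OO(1)$ on such sets.
\end{lemma}

\subsection{The contours}

The definitions of $s$ and $\gamma_c$ say that $n+m=Nb^2+2bs/\eps$ and $Na\eps^3=8b\sqrt c$. Hence
$$\frac{W'(z)}{W(z)}=\frac{n+m}z-\frac m{z-a}-Na=-\frac{Na(z-b)^2}{z(z-a)}+\frac{2bs}{\eps z}.$$
Integrating from $b$, where $W=1$, we get
\begin{equation}\label{taylor}
\log W(b+\ii\eps\xi)=2\ii\theta(\xi)+\OO\big(\eps|\xi|^2+\eps|\xi|^4\big),\qquad|\eps\xi|\le\tfrac12\sqrt c .
\end{equation}

Let $\Sigma_\pm$ be the curves $\pm\im\xi=\max(1,|\re\xi|/\sqrt3)$, oriented from left to right. They agree with $\gamma_\pm$ for $|\xi|\ge2$ and lie in the half-planes $U_\pm:=\{\pm\im\xi\ge1\}$. On $\Sigma_\pm$ we have $\re(\pm2\ii\theta)\le C-2|\xi|^3$. Fix $\rho\in(0,\frac12\sqrt c)$ so small that the error in \eqref{taylor} is at most $|\xi|^3$ for $1\le|\xi|\le\rho/\eps$. Then, for $\xi\in\Sigma_\pm$ with $|\xi|\le\rho/\eps$,
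\begin{equation}\label{near}
|W(z)^{\pm1}|\le C\ee^{-|\xi|^3},\qquad\big|W(z)^{\pm1}-\ee^{\pm2\ii\theta(\xi)}\big|\le C\eps|\xi|^4\ee^{-|\xi|^3}.
\end{equation}
In the $z$-plane these two arcs run upwards from $\bar z_\pm$ to $z_\pm$, where $z_+:=b+\rho\ee^{2\pi\ii/3}$ and $z_-:=b+\rho\ee^{\pi\ii/3}$. We complete them to contours $\Gamma_\pm$ as follows.

\emph{The contour $\Gamma_+$.} Join $z_+$ to $\bar z_+$ counterclockwise along the circle $|z-a|=r$, where $r:=|z_+-a|<\sqrt c$. If $r\le a$, add a detour from $a-r$ to $0$ and back along the two sides of the cut, where $W$ has continuous boundary values. Then $\Gamma_+$ surrounds $[0,a]$ and lies in the disk $|z|\le b$. On the circle, $|z|^2=r^2-a^2+2a\re z$ and $|z|\le a+r<b$. Since $(n+m)/N\to b^2$, the derivative of $\log|W|$ with respect to $\re z$ is
$$a\Big(\frac{n+m}{|z|^2}-N\Big)>0\ \text{ on the circle},\qquad \frac{n+m}z+\frac m{a-z}-Na>0\ \text{ on }(0,a).$$
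Thus $|W|\le|W(z_+)|$ on the added part, which has bounded length.

\emph{The contour $\Gamma_-$.} Attach vertical half-lines above $z_-$ and below $\bar z_-$. On them,
$$\frac{|z-a|}{|z|}\ge1-\frac a{b+\rho/2}>\frac{\sqrt c}b .$$
Since $m/(n+m-2)\to c/b^2$, the derivative of $\log|W(z)/z^2|$ with respect to $|\im z|$ is
$$|\im z|\Big(\frac{n+m-2}{|z|^2}-\frac m{|z-a|^2}\Big)>0 .$$
Thus $|W(z)|^{-1}\le|W(z_-)|^{-1}|z_-/z|^2$ on the added part.

In the local coordinate, $\Gamma_\pm$ lies in $U_\pm$. Define complex measures on $U_\pm$ by
$$\dd\mu_\pm(\eta):=\ee^{\pm2\ii\theta(\eta)}\frac{\dd\eta}{2\pi\ii}\ \text{ on }\Sigma_\pm,\qquad
\dd\mu^N_\pm(\eta):=W(b+\ii\eps\eta)^{\pm1}\frac{\dd\eta}{2\pi\ii}\ \text{ on }\Gamma_\pm .$$
By the bounds above, both have total variation $\OO(\eps^{-1}\ee^{-\rho^3/\eps^3})$ outside their common arc. On that arc we use \eqref{near}. Altogether, in total variation norm,
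\begin{equation}\label{TV}
\|\mu_\pm^N-\mu_\pm\|=\OO(\eps).
\end{equation}

\subsection{The limiting equations}

Let ${\cal X}$ be the Banach space of rows $(f,g)$, with $f$ bounded and continuous on $U_-$ and $g$ bounded and continuous on $U_+$, under the supremum norm. Define
\begin{equation}\label{T}
T(f,g):=\bigg(\int\frac{g(\eta)\,\dd\mu_+(\eta)}{\eta-\xi},\ -\int\frac{f(\eta)\,\dd\mu_-(\eta)}{\eta-\xi}\bigg),
\end{equation}
and define $T_N$ in the same way with $\mu_\pm^N$. Since $|\eta-\xi|\ge2$ in these integrals, \eqref{TV} gives $\|T_N-T\|=\OO(\eps)$.

Let $\Pi$ be the function $\widetilde\Psi\ee^{\ii\theta\sigma_3}$ with its jumps moved from $\gamma_\pm$ to $\Sigma_\pm$ by analytic continuation. This changes it only in two bounded triangles. By \eqref{rhp}, $\Pi\to I$ at infinity and
\begin{equation}\label{jumps}
\Pi_+=\Pi_-\begin{pmatrix}1&0\\ \ee^{2\ii\theta}&1\end{pmatrix}\text{ on }\Sigma_+,\qquad
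\Pi_+=\Pi_-\begin{pmatrix}1&-\ee^{-2\ii\theta}\\0&1\end{pmatrix}\text{ on }\Sigma_- .
\end{equation}
In particular $\det\Pi\equiv1$. Between $\Sigma_-$ and $\Sigma_+$ we have $\Pi=\Psi\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)\ee^{\ii\theta\sigma_3}$, so there
\begin{equation}\label{column}
\Pi\begin{pmatrix}1\\ \ee^{2\ii\theta}\end{pmatrix}=\ee^{\ii\theta}\begin{pmatrix}\Psi_{11}\\ \Psi_{21}\end{pmatrix}.
\end{equation}

\begin{lemma}\label{invert}
The operator $I-T$ has an inverse, which is bounded uniformly for $|s|\le M$. If ${\bf v}$ is a constant row, then the solution of $(f,g)={\bf v}+T(f,g)$, extended by the integrals in \eqref{T}, is ${\bf v}\Pi$.
\end{lemma}

\begin{proof}
Let $(f,g)$ be any solution, and extend $f$ to $\CC\setminus\Sigma_+$ and $g$ to $\CC\setminus\Sigma_-$. The densities $\ee^{2\ii\theta}g$ and $\ee^{-2\ii\theta}f$ are analytic and decay rapidly within distance $1$ of their contours. Hence $(f,g)\to{\bf v}$ uniformly at infinity, and by Plemelj's formula $(f,g)$ has the jumps \eqref{jumps}. So $(f,g)\Pi^{-1}$ is entire and tends to ${\bf v}$, which gives $(f,g)={\bf v}\Pi$. The case ${\bf v}=0$ shows that $I-T$ is injective.

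The functions in the image of the unit ball under $T$ are uniformly Lipschitz and tend to zero uniformly at infinity. Thus $T$ is compact, and $I-T$ is invertible by the Fredholm alternative. The bound is uniform because $T$ depends continuously on $s$ in operator norm.
\end{proof}

\subsection{Proof of Lemma \ref{solution}}

By Lemma~\ref{invert} and a Neumann series, $(I-T_N)^{-1}=(I-T)^{-1}+\OO(\eps)$. For $j=1,2$ let $(f_j,g_j):=(I-T_N)^{-1}\be_j^{\rm T}$, and form the columns $\ff:=(f_1,f_2)^{\rm T}$ and $\bg:=(g_1,g_2)^{\rm T}$. As functions of $z$ they satisfy
\begin{equation}\label{integral}
\ff(z)=\be_1+\frac1{2\pi\ii}\int_{\Gamma_+}\frac{W(u)\bg(u)}{u-z}\,\dd u,\qquad
\bg(z)=\be_2-\frac1{2\pi\ii}\int_{\Gamma_-}\frac{W(u)^{-1}\ff(u)}{u-z}\,\dd u .
\end{equation}
These formulas extend $\ff$ to the exterior of $\Gamma_+$ and $\bg$ to the region on the left of $\Gamma_-$.

We have $W(u)^{-1}\ff(u)=\OO(|u|^{-n})$ as $u\to\infty$ with $\re u$ bounded above. So $\Gamma_-$ may be closed to the left and then replaced by a large circle. This gives $\bg=\be_2-[W^{-1}\ff]_+$, so $\bg$ continues to an entire function. The first formula in \eqref{integral} now reads $\ff=\be_1-[W\bg]_-$, which continues $\ff$ to $\CC\setminus[0,a]$. Thus \eqref{split} holds.

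In the local coordinate, ${\cal H}$ has distance at least $1$ from $\Gamma_\pm$. Hence \eqref{integral} shows that $\ff$ and $\bg$ are $\OO(1)$ on ${\cal H}$. The strip $|\im\xi|\le\frac12$ has distance $\frac12$ from $U_\pm$. We compare \eqref{integral} with the integral formula for $\Pi$ in Lemma~\ref{invert}. The unknowns differ by $\OO(\eps)$ in ${\cal X}$, and so do the measures in total variation. It follows that, in the strip,
$$(\ff,\bg)(b+\ii\eps\xi)=\Pi(\xi)+\OO(\eps),\qquad\Pi(\xi)=\OO(1).$$
Multiplying by the column $(1,W)^{\rm T}$ and using \eqref{taylor} and \eqref{column}, we obtain \eqref{chi} and the bound on its main term.\qed

\section{Evaluating the Contour Integral: Proof of Theorem \ref{main}}\label{sec4}

We now apply Laplace's method to \eqref{formula}, with the solution from Lemma~\ref{solution}. Put $\lambda:=\eps\sqrt N=\gamma_cN^{1/6}$, so that $\eps=\OO(\lambda^{-2})$. The two points in \eqref{limit} are
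$$z=b+\ii\eps\xi\quad\text{with}\quad\xi:=y-\frac{\ii x}\lambda,\qquad\text{and}\qquad\zeta=b+\frac{x'}{\sqrt N}+\ii\eps y' .$$
By assumption $|\im\xi|\le\frac14$. With $u=b+\ii\eps\eta$, formula \eqref{formula} becomes
\begin{equation}\label{start}
{\bf K}_{n,N}(z,\zeta)=\frac N\pi\,\ee^{\ii Na\eps(y-y')}\,\ee^{-\frac N2V(|z-a|^2)}\int_{u\in\cal H}E(\eta)L(\xi,\eta)\,\dd\eta,
\end{equation}
where
$$E(\eta):=\ee^{NV((\bar\zeta-a)(u-a))-\frac N2V(|\zeta-a|^2)},\qquad
L(\xi,\eta):=\frac{\det(\bchi(u),\bchi(z))}{2\pi\ii\,W(u)(\xi-\eta)} .$$

\subsection{The tails}

Write the points of ${\cal H}$ as $u=b-\tau+\ii v$, with $\tau\ge0$ and $|v|\le2b$. The definition of $V$ gives
$$|E|=\exp\Big(-\frac N2|\zeta-b|^2-N\tau(\re\zeta-a)+N\eps y'v\Big)\,\Big|\frac{\sqrt c}{u-a}\Big|^m .$$
By \eqref{W}, the same formula holds for $|E/W|$ with the last factor replaced by $\ee^{-Na\tau}|b/u|^{n+m}$. Both $|\sqrt c/(u-a)|$ and $|b/u|$ are at most $(1+v^2/b^2)^{-1/2}$ on the vertical part of ${\cal H}$, and at most $\frac12$ on the horizontal parts. So in both cases the last factor is at most $\ee^{-\alpha Nv^2}$, for some $\alpha=\alpha(a,c)>0$.

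Let $R:=M+1+2M/\alpha$, and consider the part of ${\cal H}$ where $|v|\ge R\eps$. There $|\eps y'v|\le\alpha v^2/2$ and $|\xi-\eta|\ge1$. Since $\bchi/W=\ff/W+\bg$, Lemma~\ref{solution} gives $|L|\le C(1+|W(u)|^{-1})$. Also $\re\zeta-a\ge\frac12\sqrt c$. Hence
$$|EL|\le C\ee^{-\frac N2(\sqrt c\,\tau+\alpha v^2)},$$
and this part contributes $\OO(\eps^{-1}\ee^{-\alpha R^2\lambda^2/2})=\OO(\lambda^{-2})$ to the integral in \eqref{start}. The factor $\ee^{-\frac N2V(|z-a|^2)}$ is at most $1$, because $V\ge0$ on $(0,\infty)$.

\subsection{The central part}

It remains to integrate over real $\eta\in[-R,R]$. Put $\eta=y'+w/\lambda$. By \eqref{taylor} and \eqref{chi}, the function
$$(\xi-\eta)\Big(L(\xi,\eta)-\ee^{\ii\theta(\xi)-\ii\theta(\eta)}{\cal K}_s(\xi,\eta)\Big)$$
is $\OO(\eps)$ for $\xi,\eta$ in bounded subsets of the strip in Lemma~\ref{solution}. It is analytic and vanishes at $\xi=\eta$. For $|\im\xi|\le\frac14$, Cauchy's estimates show that it is still $\OO(\eps)$ after division by $\xi-\eta$. They also bound the first derivatives of $\ee^{\ii\theta(\xi)-\ii\theta(\eta)}{\cal K}_s(\xi,\eta)$. Therefore, including the case $y=y'$,
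\begin{equation}\label{L}
L(\xi,\eta)=\ee^{\ii\theta(y)-\ii\theta(y')}{\cal K}_s(y,y')+\OO\Big(\frac{1+|x|+|w|}\lambda\Big).
\end{equation}

Next, $V(X)=(X-c)^2/(2c)+\OO(|X-c|^3)$ near $X=c$. Consequently, if $\nu=\OO(\lambda)$, then
\begin{equation}\label{V}
X=c+\sqrt{\frac cN}\,\nu+\OO(\eps^2)\qquad\text{implies}\qquad NV(X)=\frac{\nu^2}2+\OO\Big(\frac{1+|\nu|}\lambda\Big).
\end{equation}
The error on the right is bounded, so it may be exponentiated. We have
$$z-a=\sqrt c+\ii\eps y+\frac x{\sqrt N},\qquad\bar\zeta-a=\sqrt c-\ii\eps y'+\frac{x'}{\sqrt N},\qquad u-a=\sqrt c+\ii\eps y'+\frac{\ii w}{\sqrt N}.$$
Thus \eqref{V} applies to $|z-a|^2$, $|\zeta-a|^2$ and $(\bar\zeta-a)(u-a)$, with $\nu=2x$, $2x'$ and $x'+\ii w$ respectively. This gives
\begin{equation}\label{E}
\ee^{-\frac N2V(|z-a|^2)}E(\eta)=\ee^{-x^2-x'^2}\ee^{(x'+\ii w)^2/2}\bigg(1+\OO\Big(\frac{1+|x|+|x'|+|w|}\lambda\Big)\bigg).
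\end{equation}
The main factor in \eqref{E} has modulus $\ee^{-x^2-x'^2/2-w^2/2}$. So the product of \eqref{L} and \eqref{E} differs from the product of their main terms by $\OO(\lambda^{-1}(1+|w|)\ee^{-w^2/2})$.

We integrate with $\dd\eta=\dd w/\lambda$. The range of $w$ contains $[-\lambda,\lambda]$, so extending it to $\RR$ costs only an exponentially small error. Since
$$\int_\RR\ee^{(x'+\ii w)^2/2}\dd w=\sqrt{2\pi}\qquad\text{and}\qquad Na\eps y+\theta(y)=\varphi_N(y),$$
we conclude from \eqref{start} that
$${\bf K}_{n,N}(z,\zeta)=\frac N{\pi\lambda}\,\ee^{\ii(\varphi_N(y)-\varphi_N(y'))}\Big(\sqrt{2\pi}\,\ee^{-x^2-x'^2}{\cal K}_s(y,y')+\OO(\lambda^{-1})\Big).$$
As $N/\lambda=N^{5/6}/\gamma_c$, this is \eqref{limit}.\qed

\begin{thebibliography}{99}

\bibitem{AHM} Y. Ameur, H. Hedenmalm and N. Makarov, Fluctuations of eigenvalues of random normal matrices, Duke Math. J. 159, 31--81, (2011).

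\bibitem{AKMW} Y. Ameur, N.-G. Kang, N. Makarov and A. Wennman, Scaling limits of random normal matrix processes at singular boundary points, J. Funct. Anal. 278, 108340, (2020).

\bibitem{BDJ} J. Baik, P. Deift and K. Johansson, On the distribution of the length of the longest increasing subsequence of random permutations, J. Amer. Math. Soc. 12, 1119--1178, (1999).

\bibitem{BBLM} F. Balogh, M. Bertola, S.-Y. Lee and K. T.-R. McLaughlin, Strong asymptotics of the orthogonal polynomials with respect to a measure supported on the plane, Commun. Pure Appl. Math. 68, 112--172, (2015).

\bibitem{Baxter} G. Baxter, A convergence equivalence related to polynomials orthogonal on the unit circle, Trans. Amer. Math. Soc. 99, 471--487, (1961).

\bibitem{BI} P. Bleher and A. Its, Double scaling limit in the random matrix model: the Riemann--Hilbert approach, Commun. Pure Appl. Math. 56, 433--516, (2003).

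\bibitem{CK} T. Claeys and A. B. J. Kuijlaars, Universality of the double scaling limit in random matrix models, Commun. Pure Appl. Math. 59, 1573--1603, (2006).

\bibitem{CW} J. Cronvall and A. Wennman, A direct approach to soft and hard edge universality for random normal matrices, arXiv:2511.18628, (2025).

\bibitem{DO} P. Deift and J. \"Ostensson, A Riemann--Hilbert approach to some theorems on Toeplitz operators and orthogonal polynomials, J. Approx. Theory 139, 144--171, (2006).

\bibitem{DK} M. Duits and A. B. J. Kuijlaars, The two-periodic Aztec diamond and matrix valued orthogonal polynomials, J. Eur. Math. Soc. 23, 1075--1131, (2021).

\bibitem{GC} J. S. Geronimo and K. M. Case, Scattering theory and polynomials orthogonal on the unit circle, J. Math. Phys. 20, 299--310, (1979).

\bibitem{HM} S. P. Hastings and J. B. McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation, Arch. Rational Mech. Anal. 73, 31--51, (1980).

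\bibitem{HW} H. Hedenmalm and A. Wennman, Planar orthogonal polynomials and boundary universality in the random normal matrix model, Acta Math. 227, 309--406, (2021).

\bibitem{KLY} T. Kr\"uger, S.-Y. Lee and M. Yang, Local statistics in normal matrix models with merging singularity, Commun. Math. Phys. 406, (2025); arXiv:2306.12263.

\bibitem{LBW} S.-Y. Lee, E. Bettelheim and P. Wiegmann, Bubble break-off in Hele-Shaw flows: singularities and integrable structures, Physica D 219, 22--34, (2006).

\end{thebibliography}
\end{document}
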